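\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Order isomorphisms: a short proof]{Order isomorphisms on function spaces: a short proof of the Leung--Li theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Li showed that a linear order isomorphism between unital spaces of continuous functions on compact Hausdorff spaces is a weighted composition operator, provided that the function spaces precisely separate points from closed sets. We give a short proof that uses only elementary topology. Both compact spaces embed in the same product of real lines, and a single inequality shows that the two images coincide. The method also gives their theorem for completely regular spaces directly, and it works under weaker hypotheses.
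\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Banach and Stone, Gelfand and Kolmogorov, and Kaplansky, a compact Hausdorff space $X$ can be recovered from $C(X)$, regarded as a Banach space, an algebra or a lattice; see \cite{GaJ} for a survey. Leung and Li \cite[Theorem 1]{LL} found a common generalization of the linear forms of these results, stated as Theorem \ref{main} below. It describes the linear order isomorphisms between spaces of continuous functions that need not be lattices or algebras, and need not be complete.

Their proof takes five propositions. It constructs a map $h:X\to Y$ point by point, by intersecting families of zero sets. One shows that each intersection is nonempty, that the construction is reciprocal, and that each intersection is a singleton. The formula for the operator and the continuity of $h$ then require two further arguments. Related nonlinear theorems are also proved by intersecting families of closed sets \cite{LT, SMM}. A second route goes through the state spaces of Kadison \cite{Ka} and the boundary theory of Bishop and de Leeuw \cite{BdL} and Bauer \cite{Ba}. There the work lies in identifying the extreme states with the point evaluations, which is usually done with the Hahn--Banach theorem together with representing measures or Milman's theorem. A third approach, due to van Imhoff \cite[Chapter 2]{vI}, treats order dense subspaces of $C(X)$ through the theory of Riesz* homomorphisms.

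The proof in \S\ref{compact} needs none of these constructions. After the operator is normalized, evaluation embeds $X$ and $Y$ in the same product of lines, and the theorem says exactly that the images are equal. As the images are closed, it is enough to match \emph{finitely many} coordinates \emph{approximately}, and one test function does this. The existence, bijectivity and continuity of $h$ and the formula for the operator then follow all at once.

The simplification lies in this arrangement; the ingredients are old. Inequality \eqref{key} is the one familiar from the proof of Korovkin's theorem (see \cite{Al}). A one-sided form of it occurs in the proof of \cite[Proposition 6]{LL}, and the existence of a zero of the transformed test function occurs in the proof of \cite[Proposition 2]{LL}. Evaluation embeddings and division by a weight are used in the later sections of \cite{LL} to deal with noncompact spaces. Testing a basic neighborhood with a function that peaks inside it is also the idea of the classical proof that a function algebra has a \v{S}ilov boundary; for such boundaries beyond algebras, see \cite{Ba, W}.

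In \S\ref{regular}, the same method is applied to the noncompact version \cite[Theorem 14]{LL}. In \S\ref{refine}, we record how little separation the compact case requires. Neither section is needed for Theorem \ref{main}.

All functions are real-valued unless stated otherwise, and all topological spaces are nonempty. A real number also denotes the corresponding constant function. Results in \cite{LL} are numbered as in the arXiv version.

\section{Order isomorphisms on compact Hausdorff spaces}\label{compact}

We use the terminology of \cite{LL}. A vector subspace $A(X)$ of $C(X)$ \emph{separates points from closed sets} if, for every $x\in X$ and every open neighborhood $U$ of $x$, some $b\in A(X)$ equals $1$ at $x$ and vanishes outside $U$. It does so \emph{precisely} if one can also require $0\le b\le 1$. A \emph{linear order isomorphism} is a linear bijection $T$ such that both $T$ and $T^{-1}$ take nonnegative functions to nonnegative functions.

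\begin{thm}[Leung and Li]\label{main}
Suppose that $X$ and $Y$ are compact Hausdorff, and that each of the subspaces $A(X)\subseteq C(X)$ and $A(Y)\subseteq C(Y)$ contains the constants and precisely separates points from closed sets. Then every linear order isomorphism $T:A(X)\to A(Y)$ has the form
\[ Tf = T1_X\cdot f\circ h^{-1}, \qquad f\in A(X),\]
for some homeomorphism $h:X\to Y$.
\end{thm}

\begin{proof}
Choose $c>0$ with $T^{-1}1_Y\le c$. Then $w=T1_X\ge 1/c$. So $Sf=Tf/w$ defines a linear order isomorphism from $A(X)$ onto $B(Y)=\{g/w: g\in A(Y)\}$, with $S1_X=1_Y$. For $t\in\R$ we have $f\ge t$ if and only if $Sf\ge t$. Hence
\begin{equation}\label{min}
\min Sf=\min f, \qquad f\in A(X).
\end{equation}
Taking $p=1-b$ or $p=(1-b)/w$, with $b$ given by precise separation, we see that both $A(X)$ and $B(Y)$ have the following property.
\begin{enumerate}
\item[(P)] For each point $z$ and each open neighborhood $U$ of $z$, the space contains a function $p\ge0$ with $p(z)=0$ and $p>0$ outside $U$.
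\end{enumerate}

Give $\R^{A(X)}$ the product topology, and map $X$ and $Y$ into it by
\[ i(x)=\bigl(f(x)\bigr)_{f\in A(X)}, \qquad j(y)=\bigl(Sf(y)\bigr)_{f\in A(X)}.\]
These maps are continuous, and they are injective by (P). By compactness, they are homeomorphisms onto closed sets. It suffices to show that $i(X)=j(Y)$, for then $h=j^{-1}\circ i$ is a homeomorphism with $Sf(h(x))=f(x)$, which is the required formula.

Fix $x\in X$, a finite set $F\subseteq A(X)$ and $\ep>0$. Let $U$ be the open neighborhood of $x$ on which $|f-f(x)|<\ep$ for all $f\in F$, and take $p$ as in (P). Since $p>0$ on the compact set $X\setminus U$, for large $M>0$ we have
\begin{equation}\label{key}
-\ep-Mp\ \le\ f-f(x)\ \le\ \ep+Mp \quad\text{on $X$, for all $f\in F$}.
\end{equation}
By \eqref{min}, $Sp$ vanishes at some $y\in Y$. Apply $S$ to \eqref{key} and evaluate at $y$ to get
\[ |Sf(y)-f(x)|\le\ep \quad\text{for all $f\in F$}.\]
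Thus every neighborhood of $i(x)$ meets the closed set $j(Y)$, and so $i(X)\subseteq j(Y)$. The same argument, applied to $S^{-1}$, a point of $Y$ and the finite set $S(F)\subseteq B(Y)$, gives $j(Y)\subseteq i(X)$.
\end{proof}

As in \cite[Corollary 8]{LL}, the three classical theorems follow. We include the standard reductions.

\begin{cor}
For compact Hausdorff $X$ and $Y$, a linear bijection $T:C(X)\to C(Y)$ has the form $Tf=w\cdot f\circ h^{-1}$, with $w=T1_X$ and $h:X\to Y$ a homeomorphism, in each of the following cases.
\begin{enumerate}
\item[(a)] $T$ is an isometry for the supremum norms. Then $|w|=1$.
\item[(b)] $T$ is a lattice isomorphism. Then $w>0$ everywhere.
\item[(c)] $T$ is an algebra isomorphism. Then $w=1$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), $w$ is an extreme point of the unit ball because $1_X$ is one. Since $\|w\pm(1-|w|)\|\le1$, we get $|w|=1$. So $f\mapsto Tf/w$ is an onto isometry that fixes the constants. It is an order isomorphism, since $f\ge0$ if and only if $\bigl\|f-\|f\|\bigr\|\le\|f\|$, and Theorem \ref{main} applies to it.

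In cases (b) and (c), Theorem \ref{main} applies to $T$ itself, since $f\ge 0$ is equivalent to $f=|f|$, and also to $f$ being a square. We saw above that $w>0$, and an algebra isomorphism preserves the identity.
\end{proof}

\section{Extension to completely regular spaces}\label{regular}

Let $X$ be completely regular and Hausdorff, and let $A(X)\subseteq C(X)$ separate points from closed sets. The evaluation map $i$ embeds $X$ in $[-\infty,\infty]^{A(X)}$. Following \cite{LL}, we identify $X$ with its image and write $\cA X$ for the closure, a compact Hausdorff space. The coordinate with index $f$ is a continuous extension $\hat f:\cA X\to[-\infty,\infty]$ of $f$.

Leung and Li prove the next theorem for \emph{adequate} spaces and for operators that preserve boundedness in both directions. An adequate space contains the constants, separates points from closed sets, is spanned by its nonnegative functions, and is invariant under $f\mapsto\gamma\circ f$ for some continuous nondecreasing $\gamma$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Replacing $b$ by $\gamma\circ b$ shows that the separation is precise. Thus the statement below includes theirs.

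\begin{thm}\label{noncompact}
Suppose that $X$ and $Y$ are completely regular Hausdorff spaces, and that each of the subspaces $A(X)\subseteq C(X)$ and $A(Y)\subseteq C(Y)$ contains the constants, precisely separates points from closed sets, and is spanned by its nonnegative functions. Let $T:A(X)\to A(Y)$ be a linear order isomorphism with $T1_X$ and $T^{-1}1_Y$ bounded. Then there is a homeomorphism $h:\cA X\to\cA Y$ such that
\[ Tf(y)=T1_X(y)\,\hat f(h^{-1}(y)), \qquad T^{-1}g(x)=T^{-1}1_Y(x)\,\hat g(h(x))\]
for all $f\in A(X)$, $g\in A(Y)$, $x\in X$ and $y\in Y$. All the values in these formulas are finite.
\end{thm}

\begin{proof}
The boundedness assumption gives $c\ge1$ such that $w=T1_X$ satisfies $1/c\le w\le c$. Define $S$ and $B(Y)$ as before, so that $\inf Sf=\inf f$. Both $A(X)$ and $B(Y)$ are spanned by their nonnegative functions. Both satisfy (P) with $p\ge1$ outside $U$: take $p=1-b$ or $p=c(1-b)/w$.

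Define a continuous map $j:\cA Y\to[-\infty,\infty]^{A(X)}$ by
\[ j(\eta)=\bigl(\widehat{Tf}(\eta)/\hat w(\eta)\bigr)_{f\in A(X)}.\]
Its coordinate with index $T^{-1}1_Y$ is $1/\hat w(\eta)$. So $j(\eta)$ determines $\hat w(\eta)$, and hence every coordinate $\widehat{Tf}(\eta)$ of $\eta$. Thus $j$ is injective, and it is a homeomorphism from $\cA Y$ onto $\ol{j(Y)}$. We claim that $\ol{j(Y)}=\cA X$.

Fix $x\in X$, a finite set $F\subseteq A(X)$ and $\ep>0$. Write each $f-f(x)$, $f\in F$, as a difference of two nonnegative functions in $A(X)$, and let $u$ be the sum of all these nonnegative functions. Then $|f-f(x)|\le u$ for $f\in F$. Let $U$ be the open neighborhood of $x$ on which $u>u(x)-\ep$ and $|f-f(x)|<\ep$ for all $f\in F$. Take $p$ as above and put
\[ q=u-u(x)+u(x)p\in A(X).\]
Then $q(x)=0$, $q>-\ep$ on $U$, and $q\ge u$ outside $U$. Hence
\[ -2\ep-q\ \le\ f-f(x)\ \le\ 2\ep+q \quad\text{on $X$, for all $f\in F$}.\]
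Since $\inf Sq=\inf q\le0$, there is $y\in Y$ with $Sq(y)<\ep$. Applying $S$ and evaluating at $y$ gives $|Sf(y)-f(x)|<3\ep$ for all $f\in F$. So $i(X)\subseteq\ol{j(Y)}$. The same argument for $S^{-1}$ gives $j(Y)\subseteq\ol{i(X)}=\cA X$, which proves the claim.

Put $h=j^{-1}$. For $y\in Y$, we have $\hat f(h^{-1}(y))=Tf(y)/w(y)\in\R$, which is the first formula. For $x\in X$, the equality $j(h(x))=i(x)$ gives $\hat g(h(x))=\hat w(h(x))\,T^{-1}g(x)\in\R$ for all $g\in A(Y)$. Taking $g=1_Y$ shows that $1/\hat w(h(x))=T^{-1}1_Y(x)$, and the second formula follows.
\end{proof}

\section{Refinements}\label{refine}

We return to compact Hausdorff spaces. The last paragraph of the proof of Theorem \ref{main} uses the fact that $p$ has a zero, but not that this zero is $x$. This suggests the following condition on $A(X)$.
\begin{enumerate}
\item[(B)] For each nonempty open set $U\subseteq X$, some $q\in A(X)$ is nonnegative outside $U$ and negative at some point of $U$.
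\end{enumerate}
For a space that contains the constants and separates points, (B) says that $X$ is its \v{S}ilov boundary. The next statement therefore belongs to classical boundary theory \cite{Ba}. It is included because it costs almost nothing more to prove.

\begin{thm}\label{boundary}
The conclusion of Theorem \ref{main} holds whenever $X$ and $Y$ are compact Hausdorff and the subspaces $A(X)$ and $A(Y)$ contain the constants, separate points and satisfy {\rm (B)}. In particular, the word ``precisely'' may be deleted from Theorem \ref{main}.
\end{thm}

\begin{proof}
Define $w$, $S$, $B(Y)$, $i$ and $j$ as in the proof of Theorem \ref{main}. The space $B(Y)$ satisfies (B) because $w>0$. It separates points because it contains $1/w$ and all $g/w$, $g\in A(Y)$. So $i$ and $j$ are injective. Given the set $U$ in that proof, take $q$ as in (B) and put $p=q-\min q$. Then $\min p=0$ and $p>0$ outside $U$, and the rest of the proof is unchanged. Finally, a space that separates points from closed sets separates points, and it satisfies (B) with $q=-b$.
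\end{proof}

\noindent{\bf Remark.} Condition (B) cannot be weakened. Suppose that $A(X)$ contains the constants and separates points, but that (B) fails for $U$. Put $Y=X\setminus U$. A function in $A(X)$ that is nonnegative on $Y$ is nonnegative on $X$, so restriction is a linear order isomorphism from $A(X)$ onto $A(X)|_Y$. If it had the form in Theorem \ref{main}, separation of points would force $h^{-1}$ to be the inclusion of $Y$ in $X$, which is not onto.

\begin{thebibliography}{99}

\bibitem{Al} F.~Altomare, \emph{Korovkin-type theorems and approximation by positive linear operators}, Surv. Approx. Theory \textbf{5} (2010), 92--164; arXiv:1009.2601.

\bibitem{Ba} H.~Bauer, \emph{\v{S}ilovscher Rand und Dirichletsches Problem}, Ann. Inst. Fourier (Grenoble) \textbf{11} (1961), 89--136.

\bibitem{BdL} E.~Bishop and K.~de Leeuw, \emph{The representations of linear functionals by measures on sets of extreme points}, Ann. Inst. Fourier (Grenoble) \textbf{9} (1959), 305--331.

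\bibitem{GaJ} M.~I.~Garrido and J.~A.~Jaramillo, \emph{Variations on the Banach--Stone theorem}, Extracta Math. \textbf{17} (2002), 351--383.

\bibitem{vI} H.~van Imhoff, \emph{Order isomorphisms, order antimorphisms and their interplay with Jordan algebra structures}, Ph.D. thesis, Leiden University, 2019.

\bibitem{Ka} R.~V.~Kadison, \emph{A representation theory for commutative topological algebra}, Mem. Amer. Math. Soc. \textbf{7} (1951).

\bibitem{LL} D.~H.~Leung and L.~Li, \emph{Order isomorphisms on function spaces}, Studia Math. \textbf{219} (2013), 123--138; arXiv:1310.7351.

\bibitem{LT} D.~H.~Leung and W.-K.~Tang, \emph{Nonlinear order isomorphisms on function spaces}, Dissertationes Math. \textbf{517} (2016), 1--75; arXiv:1408.4930.

\bibitem{SMM} N.~Shibata, I.~Matsuzaki and T.~Miura, \emph{Order isomorphisms between positive cones of $C_0(X)$}, preprint, 2026, arXiv:2606.31319.

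\bibitem{W} R.~Wittmann, \emph{On the existence of Shilov boundaries}, Proc. Amer. Math. Soc. \textbf{89} (1983), 62--64.

\end{thebibliography}

\end{document}
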